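\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\Hm{\mathcal H^{n-1}}
\def\tw{\operatorname{tw}}
\def\sub{\subseteq}
\def\sm{\smallsetminus}
\def\eps{\varepsilon}

\title{Tangle-tree duality in Riemannian manifolds:\\ waists, minimal hypersurfaces and soap films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The tree-waist of a closed Riemannian manifold measures how small the fibres of a continuous map from the manifold to a tree can be made. We prove that it equals the largest order of a tangle in the manifold.

This exact duality leads to a min-max theory for the tree-waist. In dimensions three to seven we show that the tree-waist, and more generally the order of any maximal tangle, is the area of a closed minimal hypersurface or of a locally minimizing soap film. If the Ricci curvature is positive then, in every dimension, the tree-waist equals the Almgren--Pitts width. This gives a sharp waist inequality for maps from such manifolds to graphs.

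We also show that the tree-waist of any closed manifold is determined, up to a factor of three, by the $L^1$-Poincar\'e inequalities that hold on it.
\end{abstract}

\section{Introduction}\label{sec:intro}

How finely can a space be sliced by small hypersurfaces? For a closed Riemannian $n$-manifold~$M$, the classical form of this question asks for a one-parameter family of hypersurfaces that sweeps out~$M$. The least possible area of its largest member is the {\em width\/} of~$M$. By the work of Almgren, Pitts~\cite{Pitts} and Schoen and Simon~\cite{SS}, the width is the area of a minimal hypersurface.

Often it is more natural to let the slices branch. If $M$ has three long legs, one would like to slice each leg by itself, and have the three families meet in the middle. This amounts to mapping $M$ to a tree rather than to an interval. Following Gromov's notion of waists~\cite{GromovFilling,GromovSing}, let us call
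$$\tw(M):=\inf_{f\colon M\to T}\ \sup_{t\in T}\ \Hm\big(f^{-1}(t)\big)$$
the {\em tree-waist\/} of~$M$. Here $f$ ranges over all continuous maps to finite trees, and $\Hm$ is Hausdorff measure. Maps to trees or graphs with small fibres have been constructed, for example, by Liokumovich for two-spheres~\cite{Slicing} and by Liokumovich and Maximo for three-manifolds of positive scalar curvature~\cite{LM}. But classical min-max theory does not apply directly to the tree-waist, since the parameter space $T$ is one of the unknowns.

\medbreak

In graph theory there is a well-established way to optimize over all trees at once. Robertson and Seymour~\cite{GMX} showed that the only obstruction to decomposing a graph along small separations in a tree-like way is a {\em tangle\/}: a coherent choice of a `small side' for each of those separations. Seymour and Thomas~\cite{ST} proved a similar theorem for tree-width, and Amini, Mazoit, Nisse and Thomass\'e~\cite{AMNT} one for submodular partition functions. Diestel and Oum~\cite{DO} then found a duality theorem for abstract separation systems, and suggested applying it to separations of compact manifolds.

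Our first aim is to carry this out. We define tangles in~$M$ as orientations of its sets of small perimeter, and prove that $\tw(M)$ is exactly the largest order of such a tangle (Theorem~\ref{thm:duality}). The combinatorial core of this is the theorem of~\cite{DO}. The work lies in passing between finite systems of measurable sets and continuous maps without losing any area.

Our main aim is to show that tangles in a manifold, unlike those in a graph, come with a variational theory. Suppose we try to extend a tangle to sets of larger and larger perimeter. This can fail for only two reasons. Either a small side becomes deformable to a large one, or $M$ becomes divisible into small sides. The first event is a mountain pass, and yields a minimal hypersurface. The second is a local minimum of area among partitions of~$M$: a soap film, whose sheets may meet along triple junctions. Hence for $3\le n\le 7$ the order of every maximal tangle, and in particular the tree-waist, is the area of one of these two kinds of object (Theorem~\ref{thm:minmax}).

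The films that matter cannot exist if $M$ has positive Ricci curvature. We deduce that branching is then of no use at all: the tree-waist equals the width, in every dimension (Theorem~\ref{thm:ricci}). So the width is a sharp lower bound for the waist of any continuous map from~$M$ to a graph.

Finally, we turn tangles back into something concrete. The standard way to bound a waist from below is by an isoperimetric inequality. We show that for the tree-waist this method is never off by more than a factor of~3, as long as we may choose the measure to which it is applied (Theorem~\ref{thm:measure}).

\medbreak

Two earlier papers are close to ours in spirit. Lunel and de~Mesmay~\cite{LdM} introduced tangle-like obstructions to tree-like sweepouts of knots by spheres, where the order of a sphere counts its intersections with the knot. Chambers and Liokumovich~\cite{CL} used cutting and pasting, in effect the submodularity of perimeter, to make ordinary sweepouts nested.

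Our results are confined to codimension one, where submodularity is available. We prove no new regularity theorems: the classical mountain pass theorem, and the regularity and second variation of soap films, are quoted where we need them.

Section~\ref{sec:def} collects the basic facts. We prove the duality theorem in Section~\ref{sec:duality}, the min-max theorem in Section~\ref{sec:minmax}, and the result on positive curvature in Section~\ref{sec:ricci}. In Section~\ref{sec:measure} we pass from tangles to measures.

\section{Terminology and basic facts}\label{sec:def}

Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $n\ge2$. All {\em balls\/} are open geodesic balls whose radius is small compared with the injectivity radius. We write $s(\eps)$ for the supremum of the areas of the geodesic spheres of radius at most~$\eps$; thus $s(\eps)\to0$ as $\eps\to0$.

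\subsection{Sets and partitions}

Our reference for sets of finite perimeter is~\cite{Maggi}. Let $\C$ be the Boolean algebra of these sets, taken up to null sets. For $A\in\C$ we write $|A|$ for its volume, $A^c$ for its complement, $\partial^*A$ for its reduced boundary, and $P(A)=\Hm(\partial^*A)$ for its perimeter. We put $P(A;U):=\Hm(\partial^*A\cap U)$. The distance $|A\triangle B|$ makes $\C$ a metric space.

Perimeter is lower semicontinuous, also within any open set, and the sets
$$\C_k:=\{\,A\in\C\mid P(A)\le k\,\}$$
are compact. We have $P(A^c)=P(A)$ and
\begin{equation}\label{submod}
P(A\cap B)+P(A\cup B)\le P(A)+P(B).
\end{equation}
There is a constant $c_M>0$ such that
\begin{equation}\label{isop}
P(A)\ge c_M|A|^{(n-1)/n}\quad\text{whenever }|A|\le|M|/2.
\end{equation}
A set whose topological boundary has finite $\Hm$-measure lies in~$\C$, and its reduced boundary is contained in its topological boundary.

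A {\em partition\/} is a finite family $\A=(A_1,\dots,A_m)$ of disjoint sets in~$\C$ with union~$M$. These {\em cells\/} may be empty. The {\em interfaces\/} $\partial^*A_i\cap\partial^*A_j$ are disjoint up to $\Hm$-null sets, and their measures $a_{ij}$ satisfy
\begin{equation}\label{cut}
P\Big(\bigcup_{i\in I}A_i\Big)=\sum_{i\in I,\ j\notin I}a_{ij}.
\end{equation}
The {\em area\/} of $\A$ is
$$\|\A\|:=\sum_{i<j}a_{ij}=\tfrac12\sum_iP(A_i).$$
By~\eqref{cut}, every union of cells has perimeter at most~$\|\A\|$.

A set is {\em locally minimizing\/} if it is a local minimum of $P$ in~$\C$. Likewise, a partition into $m$ cells is {\em locally minimizing\/} if it is a local minimum of area among the partitions in~$\C^m$.

\subsection{Paths}

A {\em path\/} in $\C$ is a continuous map $[0,1]\to\C$ along which $P$ is continuous too. The {\em barrier\/} $b(A,B)$ between two sets is the infimum, over all paths from $A$ to~$B$, of the largest perimeter on the path. The {\em width\/} of~$M$ is
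$$W(M):=b(\emptyset,M).$$
We write $A\sim_kB$ if $b(A,B)<k$. This is an equivalence relation on the sets of perimeter~$<k$, and it is preserved by taking complements.

Sets that are close in volume can be turned into each other by local changes that cost almost no perimeter. Our first two lemmas are versions of the interpolation lemmas of Pitts~\cite{Pitts} and Zhou~\cite{Zhou17}.

\begin{LEM}\label{lem:hybrid}
Let $A_j\to A$ in~$\C_k$, and let $\eps>0$. For infinitely many~$j$ there are sets $A_j=H_0,H_1,\dots,H_N=A$ in $\C_{k+\eps}$ such that every $H_{i-1}\triangle H_i$ lies in a ball of radius~$<\eps$.
\end{LEM}

\begin{proof}
We may assume that $\eps$ is small, that $\sum_j|A_j\triangle A|<\infty$, and that every set is represented by its points of density~1. Cover $M$ by balls $B(x_i,\eps/2)$, $i=1,\dots,N$. By the coarea formula we can choose balls $B_i=B(x_i,r_i)$ with $\eps/2<r_i<\eps$ so that
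$$\Hm\big(\partial B_i\cap(A_j\triangle A)\big)\to0\quad\text{as }j\to\infty,$$
and so that $\partial B_i$ carries no perimeter of $A$ or of any~$A_j$. Let $U_i:=B_1\cup\dots\cup B_i$ and $H_i:=(A\cap U_i)\cup(A_j\sm U_i)$. Then
$$P(H_i)\le P(A;U_i)+P(A_j;M\sm U_i)+o(1);$$
see~\cite[Ch.~16]{Maggi}. By lower semicontinuity, $P(A;U_i)\le P(A_j;U_i)+o(1)$. Hence $P(H_i)\le k+o(1)$.
\end{proof}

\begin{LEM}\label{lem:close}
For all $k'<k$ there is a $\delta>0$ such that $A\sim_kB$ whenever $A,B\in\C_{k'}$ and $|A\triangle B|<\delta$. In particular, $\sim_k$ splits $\C_{k'}$ into finitely many classes, which are open and closed in~$\C_{k'}$.
\end{LEM}

\begin{proof}
If not, then by compactness there are sets $A_j\not\sim_kB_j$ in $\C_{k'}$ with a common limit. Choose $\eps$ so that $k'+\eps+s(2\eps)<k$. By Lemma~\ref{lem:hybrid}, applied twice, it suffices to show that $H\sim_kH'$ whenever $H,H'\in\C_{k'+\eps}$ agree outside a ball of radius~$<\eps$.

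Distinct small geodesic spheres meet in $\Hm$-null sets, so only countably many of them carry perimeter of $H$ or~$H'$. Choose a ball $B(x,2\eps)$ that contains $H\triangle H'$ and whose centre is not the centre of such a sphere. For $0\le r\le2\eps$, the set $H\sm B(x,r)$ has perimeter
$$P\big(H;M\sm B(x,r)\big)+\Hm\big(H\cap\partial B(x,r)\big)<k.$$
Both terms are continuous in~$r$. For the second, this follows from the divergence theorem, applied to the radial unit field on the intersection of $H$ with an annulus. Thus $H\sim_kH\sm B(x,2\eps)=H'\sm B(x,2\eps)\sim_kH'$.
\end{proof}

\subsection{Tangles}

Let $k>0$. A {\em tangle of order~$k$\/} in $M$ is a family $\tau$ of sets of perimeter~$<k$ that contains exactly one of $A$ and $A^c$ whenever $P(A)<k$, and satisfies the following:
\begin{enumerate}[(T1)]\itemsep0pt
\item If $A\sub B\in\tau$ and $P(A)<k$, then $A\in\tau$.
\item No partition of area $<k$ has all its cells in~$\tau$.
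\item For every $k'<k$ there is an $\eps>0$ such that $\tau$ contains all the sets in $\C_{k'}$ that lie in a ball of radius~$\eps$.
\end{enumerate}
We think of the sets in $\tau$ as small. Note that $\emptyset\in\tau$, by (T2) applied to the partition with one cell. Axiom (T3) stops a tangle from merely pointing at a point of~$M$. A tangle of order $k$ is {\em maximal\/} if it is not contained in a tangle of order~$>k$.

The axioms do not mention continuity, but they imply it:

\begin{LEM}\label{lem:constant}
Let $\tau$ be a tangle of order~$k$, and let $k'<k$. Then $\tau\cap\C_{k'}$ is open and closed in~$\C_{k'}$. In particular, $\tau$ is a union of $\sim_k$-classes.
\end{LEM}

\begin{proof}
Fix $k''$ with $k'<k''<k$. Choose $\eps$ as in (T3) for~$k''$, and so small that $k'+\eps+s(\eps)\le k''$. By Lemma~\ref{lem:hybrid} it suffices to show that
$$H\in\tau\ \Leftrightarrow\ H\sm B\in\tau$$
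for every $H\in\C_{k'+\eps}$ and every ball $B$ of radius~$<\eps$. The partition $(H\sm B,\,H\cap B,\,H^c)$ has area at most $P(H)+P(B)\le k''$. So the forward implication holds by~(T1). As $H\cap B\in\tau$ by~(T3), the converse holds by~(T2).
\end{proof}

\section{Duality}\label{sec:duality}

\begin{THM}[Duality Theorem]\label{thm:duality}
For every $k>0$, exactly one of the following holds:
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $M$ has a tangle of order~$k$.
\item There is a continuous map $f$ from $M$ to a finite tree such that $\sup_t\Hm(f^{-1}(t))<k$.
\end{enumerate}
Thus, $\tw(M)$ is the largest order of a tangle in~$M$.
\end{THM}

\noindent
Note that $0<\tw(M)<\infty$. The upper bound is given by any Morse function. For the lower bound, apply~\eqref{isop} at a point of the tree none of whose branches receives more than half the volume of~$M$.

That (i) and (ii) exclude each other is proved much as for graphs:

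\begin{LEM}\label{lem:notboth}
Assertions {\rm(i)} and {\rm(ii)} cannot both hold.
\end{LEM}

\begin{proof}
Let $\tau$ be a tangle of order~$k$, and let $f\colon M\to T$ have fibres of measure at most $k'<k$. For every point $t\in T$, the preimages of the components of $T\sm\{t\}$ are open sets with boundary in $f^{-1}(t)$. They form a partition of area at most~$k'$. By~(T2), every node $v$ of $T$ can therefore choose an incident edge such that the component of $T\sm\{v\}$ containing its interior has a preimage not in~$\tau$.

As $T$ has more nodes than edges, some edge $vw$ is chosen by both its ends. For $t$ on this edge let $A_t$ be the preimage of the part of $T$ on the $w$-side of~$t$. Since all fibres are null sets, $t\mapsto A_t$ is a continuous map from the closed edge to~$\C_{k'}$. But $A_v\notin\tau$ and $A_w\in\tau$, contrary to Lemma~\ref{lem:constant}.
\end{proof}

Let us outline the rest of the proof. If there is no tangle, the abstract duality theorem gives us a tree whose leaves carry the cells of a partition of $M$ into tiny sets. These cells are only measurable, and neighbouring cells may sit at distant leaves. We shall first replace the partition with one in which each cell is the set where one of finitely many smooth functions is largest. We then let these functions pull at a point of the tree, each towards its own leaf. The point at which they balance defines our map. All its fibres will lie in sets where two of the functions tie, and these are close to the original interfaces.

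An {\em $\eps$-decomposition\/} of $M$ is a finite tree $T$ with at least one edge, together with a partition $(A_\ell)$ indexed by its leaves, such that every $A_\ell$ lies in a ball of radius~$\eps$. Every inner node $t$ induces a coarser partition, by merging the cells whose leaves lie in the same component of $T-t$. The decomposition has {\em order~$<k$\/} if all these partitions have area~$<k$ and all the $A_\ell$ have perimeter~$<k$.

\begin{LEM}\label{lem:abstract}
For every $k>0$ and every small $\eps>0$, there is a tangle of order $k$ or an $\eps$-decomposition of order~$<k$.
\end{LEM}

\begin{proof}
We use the strong duality theorem of Diestel and Oum~\cite[Theorem~4.3]{DO}, and their terminology. It says that if $\vec S$ is a finite separation system in a universe of separations, $\F$ is a set of stars that is standard for~$\vec S$, and $\vec S$ is $\F$-separable, then there is either an $\F$-tangle of $S$ or an $S$-tree over~$\F$. The $S$-tree can be chosen irredundant.

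Our universe is a finite subalgebra $\mathcal B$ of~$\C$, ordered by inclusion and with complementation as its involution. Its stars are the sets of disjoint elements of~$\mathcal B$. Let $\vec S$ consist of the sets in $\mathcal B$ of perimeter~$<k$. Let $\F$ consist of the stars that are partitions of area~$<k$, and the singletons $\{A\}\sub\vec S$ such that $A^c$ lies in a ball of radius~$\eps$. The only set that can be trivial is~$\emptyset$, so $\F$ is standard.

To check separability, let $R\sub R'$ in $\vec S$ be given, with $R\ne\emptyset$ and $R'\ne M$. Choose $X\in\mathcal B$ of least perimeter with $R\sub X\sub R'$. By symmetry it suffices to show that $X$ emulates $R$ for~$\F$. Every $A\in\vec S$ containing $R$ satisfies $P(A\cap X)\ge P(X)$, so $A\cup X\in\vec S$ by~\eqref{submod}. If $\{A\}\in\F$, then also its shift $\{A\cup X\}$ lies in~$\F$. A partition $\A=(A,A_1,\dots,A_m)$ shifts to $\A'=(A\cup X,A_1\sm X,\dots,A_m\sm X)$. We claim that
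$$\|\A'\|+P(A\cap X)\le\|\A\|+P(X),$$
which gives $\|\A'\|\le\|\A\|$ as required. By~\eqref{cut} we can check this for one interface between atoms of $\mathcal B$ at a time. An interface counted by either term on the left is counted by some term on the right. One that is counted by both joins $A\cap X$ to $(A\cup X)^c$, and so is counted twice on the right.

Suppose that for some $\mathcal B$ we obtain an irredundant $S$-tree $(T,\alpha)$ over~$\F$. As $\emptyset\notin\F$, it has an edge. The stars at its inner nodes are partitions of area~$<k$. For a leaf $\ell$ with neighbour~$t$, the set $A_\ell:=\alpha(\ell,t)$ lies in a ball of radius~$\eps$. By induction, every $\alpha(x,t)$ is the disjoint union of the $A_\ell$ on the $x$-side of the edge~$xt$. So we have an $\eps$-decomposition of order~$<k$.

Otherwise every $\mathcal B$ has an $\F$-tangle. This satisfies (T1) and (T2) within~$\mathcal B$, and contains all the sets in $\vec S$ that lie in a ball of radius~$\eps$. Each instance of these conditions involves only finitely many sets. By compactness, $M$ has a tangle of order~$k$.
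\end{proof}

Our next lemma smoothes a partition. It is related to the density of polyhedral partitions~\cite{BCG}, but we need the cells in a particular form. Given functions $\varphi_1,\dots,\varphi_m$ on $M$ and a vector $c\in\mathbb R^m$, put
$$C^c_i:=\{\,x\in M\mid\varphi_i(x)+c_i\ge\varphi_j(x)+c_j\text{ for all }j\,\}.$$

\begin{LEM}\label{lem:smooth}
Let $\A=(A_1,\dots,A_m)$ be a partition with interfaces of measure~$a_{ij}$, such that $A_i\sub B(x_i,\eps)$ for all~$i$. For every $\eta>0$ there are smooth functions $\varphi_1,\dots,\varphi_m$ such that, for all sufficiently small~$c$ and all $i\ne j$,
$$C^c_i\sub B(x_i,2\eps)\quad\text{and}\quad\Hm(C^c_i\cap C^c_j)\le a_{ij}+\eta.$$
\end{LEM}

\begin{proof}
Let $K_t$ be the heat semigroup of~$M$, and put $u_i:=K_t\chi_{A_i}$. Then $u=(u_1,\dots,u_m)$ maps $M$ to the standard simplex. Let $\mu_{ij}$ be the restriction of $\Hm$ to the interface between $A_i$ and~$A_j$. The gradient estimate for the heat flow~\cite{BGL} gives
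\begin{equation}\label{BE}
|\nabla u_i|\le e^{\kappa t}\sum_{j\ne i}K_t\mu_{ij},\qquad\text{and hence}\qquad\int|\nabla u_i|\le e^{\kappa t}P(A_i),
\end{equation}
with $\kappa$ depending only on~$M$.

Choose $z_1,\dots,z_m$ independently and uniformly from $[0,1/(2m)]$. Let $\varphi_i:=u_i+z_i$ and $C_i:=C^0_i$. Since $\max_ju_j\ge1/m$ and $m\ge2$,
$$\{u_i>3/4\}\sub C_i\sub\{u_i\ge1/(2m)\}.$$
Hence $|C_i\triangle A_i|\to0$ as $t\to0$, and $C_i\sub B(x_i,2\eps)$ for small~$t$.

We first estimate the expected total measure of the ties. By the coarea formula,
$$\mathbb E\,\Hm(C_i\cap C_j)=\int|\nabla(u_i-u_j)|\;p_{ij}(u).$$
Here $p_{ij}(y)=p_{ji}(y)$ is $2m$ times the probability that $y_j+z_j-y_i\in[0,1/(2m)]$ and $y_j+z_j\ge y_l+z_l$ for all $l\ne i,j$. This is a continuous function of~$y$. With $w_i:=\sum_{j\ne i}p_{ij}$ we obtain
\begin{equation}\label{expect}
\mathbb E\sum_{i<j}\Hm(C_i\cap C_j)\le\sum_i\int|\nabla u_i|\,w_i(u).
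\end{equation}
If $y_i+y_j=1$, then only $i$ and $j$ can maximize $y_l+z_l$. So $w_i(y)=g(2y_i-1)$ for such~$y$, where $g$ is the density of $z_j-z_i$. By continuity, for every $\theta>0$ there is an $L$ such that
\begin{equation}\label{w}
w_i(y)\le g(2y_i-1)+\theta+L\min_{j\ne i}(1-y_i-y_j)
\end{equation}
on the whole simplex.

The last term of~\eqref{w} contributes nothing in the limit. Indeed, by~\eqref{BE} and the symmetry of~$K_t$,
$$\int|\nabla u_i|\min_{j\ne i}(1-u_i-u_j)\le e^{\kappa t}\sum_{j\ne i}\int K_{2t}\chi_{(A_i\cup A_j)^c}\,d\mu_{ij}\to0,$$
because $(A_i\cup A_j)^c$ has density zero at $\mu_{ij}$-almost every point.

For the first term, consider the functions $r\mapsto P(\{u_i>r\})$ on $(0,1)$. As $t\to0$, their lower limit is at least $P(A_i)$ at every point, while their integrals are at most $e^{\kappa t}P(A_i)$ by~\eqref{BE}. So they converge in $L^1$ to the constant~$P(A_i)$, and
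$$\int|\nabla u_i|\,g(2u_i-1)=\int_0^1P(\{u_i>r\})\,g(2r-1)\,dr\to\tfrac12P(A_i).$$
As $\theta$ was arbitrary, the expectation in~\eqref{expect} is at most $\|\A\|+o(1)$.

By Sard's theorem we can thus choose a sequence $t\to0$, and a vector $z$ for each~$t$, so that $0$ is a regular value of every $\varphi_i-\varphi_j$ and the numbers $\Hm(C_i\cap C_j)$ converge to limits $a'_{ij}$ with $\sum a'_{ij}\le\sum a_{ij}$. For every set $I$ of indices, lower semicontinuity applied to $\bigcup_{i\in I}C_i$ gives
$$\sum_{i\in I,\ j\notin I}a'_{ij}\ \ge\sum_{i\in I,\ j\notin I}a_{ij}.$$
Summing over the singletons~$I$ shows that these all give equality. The inequality for $I=\{i,j\}$ then reads $a'_{ij}\le a_{ij}$.

So for some $t$ and $z$ our assertion holds for $c=0$, with $\eta/2$ in place of~$\eta$. For small~$c$, the set $C_i^c$ lies in any given neighbourhood of~$C_i$. And $C^c_i\cap C^c_j$ lies in any given neighbourhood of $C_i\cap C_j$, within a level set of $\varphi_i-\varphi_j$ close to the regular level~$0$. Hence the assertion holds for all small~$c$.
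\end{proof}

\begin{LEM}\label{lem:map}
If $M$ has an $\eps$-decomposition of order~$<k$, then $\tw(M)\le k+s(2\eps)$.
\end{LEM}

\begin{proof}
Let $T$ and $(A_\ell)$ form the decomposition, with $A_\ell\sub B(x_\ell,\eps)$. Choose $\eta>0$ so small that the areas and perimeters defining its order stay below $k$ if every $a_{\ell\ell'}$ is increased by~$\eta$. Let the functions $\varphi_\ell$ be given by Lemma~\ref{lem:smooth}. Let $d$ be the metric on $T$ in which edges have length~1, and let $N$ be large. For $x\in M$ and $t\in T$ put
$$g_x(t):=\max_\ell\big(N\varphi_\ell(x)+d(t,\ell)\big).$$
Along any arc in~$T$, this function is convex and piecewise linear with slopes~$\pm1$. So it has a unique minimizer~$f_0(x)$, which depends continuously on~$x$.

Suppose that $t=f_0(x)$ is not a leaf. Then the maximum defining $g_x(t)$ is attained by leaves $\ell,\ell'$ in different components of $T\sm\{t\}$, since otherwise we could decrease $g_x$ by moving into the component containing all the maximizing leaves. Thus $x\in C^c_\ell\cap C^c_{\ell'}$ for the small vector $c=(d(t,\ell)/N)_\ell$, which depends only on~$t$. Summing over all such pairs of leaves, we find that $\Hm(f_0^{-1}(t))<k$.

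It remains to slice the fibres over the leaves. We have $f_0(x)=\ell$ if and only if
$$q_\ell(x):=N\varphi_\ell(x)-\max_{\ell'\ne\ell}\big(N\varphi_{\ell'}(x)+d(\ell,\ell')\big)\ge0,$$
and in that case $x\in C^0_\ell\sub B(x_\ell,2\eps)$. Attach a new edge of length $2\eps$ at every leaf~$\ell$. Let $f$ map each $x\in f_0^{-1}(\ell)$ to the point on this edge at distance
$$\min\{\,q_\ell(x),\ 2\eps-\operatorname{dist}(x,x_\ell)\,\}$$
from~$\ell$, and let $f$ agree with $f_0$ elsewhere. Then $f$ is continuous. Its fibre over the point at distance $r\in[0,2\eps]$ from $\ell$ lies in the union of $\{q_\ell=r\}$ and a sphere of radius at most~$2\eps$. The first of these sets lies in $\bigcup_{\ell'\ne\ell}(C^c_\ell\cap C^c_{\ell'})$, where $c_\ell=-r/N$ and $c_{\ell'}=d(\ell,\ell')/N$. So it has measure~$<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By Lemma~\ref{lem:notboth} it remains to find a tangle of order $k$ when $\tw(M)\ge k$. Choose numbers $k_j\nearrow k$, and small $\eps_j$ with $k_j+s(2\eps_j)<k$. By Lemmas \ref{lem:abstract} and~\ref{lem:map}, there is a tangle $\tau_j$ of order~$k_j$. Fix a free ultrafilter on~$\mathbb N$, and let $\tau$ consist of the sets $A$ for which $\{\,j\mid A\in\tau_j\,\}$ lies in it. Then $\tau$ contains exactly one of $A$ and $A^c$ whenever $P(A)<k$, and it satisfies (T1) and~(T2).

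For (T3), let $k'<k''<k$. By Lemma~\ref{lem:close}, all sets $A\in\C_{k'}$ of small enough volume satisfy $A\sim_{k''}\emptyset$. By Lemma~\ref{lem:constant} they lie in every $\tau_j$ with $k_j\ge k''$, and hence in~$\tau$.
\end{proof}

\section{Minimal hypersurfaces and soap films}\label{sec:minmax}

In this section, a {\em minimal hypersurface\/} is a finite disjoint union of closed smooth embedded minimal hypersurfaces with positive integer multiplicities, and its area is counted with these multiplicities. Our aim is the following result.

\begin{THM}[Min-Max Theorem]\label{thm:minmax}
Let $3\le n\le7$, and let $k$ be the order of a maximal tangle in~$M$. Then at least one of the following holds:
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $M$ contains a minimal hypersurface of area~$k$.
\item $M$ has a locally minimizing partition of area~$k$ with at least three non-empty cells.
\end{enumerate}
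In particular, one of these holds for $k=\tw(M)$.
\end{THM}

We need two classical results, both for $3\le n\le 7$. The first is the mountain pass theorem of Almgren, Pitts, Schoen and Simon~\cite{Pitts,SS}, in the continuous form given to it by Marques and Neves~\cite{MN16}.%
\footnote{It is usually stated for cycles modulo~2. The boundary map is a double cover of the space of null-homologous cycles by the contractible space~$\C$, see~\cite{MN21}. So our paths from $A$ to $B$ correspond to the $\mathbf F$-continuous paths in one homotopy class with fixed ends.}

\begin{THM}\label{thm:AP}
If $b(A,B)>\max\{P(A),P(B)\}$, then $b(A,B)$ is the area of a minimal hypersurface.
\end{THM}

The boundary of a locally minimizing set is a smooth stable minimal hypersurface~\cite{Maggi}. Our second quoted result is the compactness theorem of Schoen and Simon~\cite{SS} for these:

\begin{THM}\label{thm:SS}
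If the perimeters of a sequence of locally minimizing sets converge to $k>0$, then $k$ is the area of a minimal hypersurface.
\end{THM}

The idea of our proof is as follows. If (i) fails, then by these two theorems no $\sim$-classes appear or merge as we pass the level~$k$. So our tangle has a natural extension to some sets of larger perimeter. We show that this extension still satisfies (T1) and~(T3). By maximality it must violate (T2) at once, and the cheapest violation is our soap film.

The next two lemmas deal with (T1) and~(T2), respectively. They hold for all $n\ge2$.

\begin{LEM}\label{lem:descent}
For any sets $A_0\sub B_0$ of perimeter~$<k$ there are locally minimizing sets $A\sub B$ with $A\sim_kA_0$ and $B\sim_kB_0$.
\end{LEM}

\begin{proof}
Let $k':=\max\{P(A_0),P(B_0)\}$. By Lemma~\ref{lem:close}, the pairs $A\sub B$ in $\C_{k'}$ with $A\sim_kA_0$ and $B\sim_kB_0$ form a compact set. Choose one with $P(A)+P(B)$ minimum. Again by Lemma~\ref{lem:close}, every subset of $B$ close enough to $A$ has perimeter at least~$P(A)$, as otherwise it could replace~$A$. Likewise, every superset of $A$ close enough to $B$ has perimeter at least~$P(B)$.

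If $X$ is close to~$A$, then $X\cap B$ is close to $A$ and $X\cup B$ is close to~$B$. By~\eqref{submod},
$$P(X)+P(B)\ge P(X\cap B)+P(X\cup B)\ge P(A)+P(B).$$
So $A$ is locally minimizing. For $X$ close to~$B$, the same argument with $X\cap A$ and $X\cup A$ shows that $P(X)\ge P(B)$.
\end{proof}

\begin{LEM}\label{lem:film}
Let $\sigma$ be a union of $\sim_k$-classes that contains~$\emptyset$. If there is a partition of area~$<k$ with all its cells in~$\sigma$, then there is one of least area, and this is locally minimizing. The same holds if only partitions into three cells are considered.
\end{LEM}

\begin{proof}
Let $k'<k$ be the area of one such partition, and consider only those of area at most~$k'$. Let $\delta$ be as in Lemma~\ref{lem:close}. By~\eqref{isop}, for small $\rho$ the cells of volume at most $\rho$ in any of these partitions have total volume at most $2k'\rho^{1/n}/c_M<\delta$. Their union lies in~$\C_{k'}$, so it is equivalent to~$\emptyset$ and lies in~$\sigma$. Merging them does not increase the area. We may thus fix the number $m$ of cells in advance; in the second assertion it is~3.

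By Lemma~\ref{lem:close}, the set $(\sigma\cap\C_{k'})^m$ is compact. So the least area is attained, by $\A$ say. Any partition of smaller area close enough to $\A$ would also have its cells in~$\sigma$, by Lemma~\ref{lem:close}. Hence $\A$ is locally minimizing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Let $\tau$ be a maximal tangle of order~$k$, and assume that (i) fails. By Theorem~\ref{thm:SS} there are numbers $0<k_0<k<k_1$ such that no locally minimizing set has its perimeter in $(k_0,k_1)$.

By Lemma~\ref{lem:close}, only finitely many $\sim_k$-classes meet~$\C_{k_0}$. Pick a set in $\C_{k_0}$ from each. The barrier between any two of these is at least~$k$, and by Theorem~\ref{thm:AP} it is not equal to~$k$. Decreasing~$k_1$, we may therefore assume that $\sim_k$ and $\sim_{k_1}$ agree on~$\C_{k_0}$.

By Lemma~\ref{lem:descent}, every $\sim_k$-class and every $\sim_{k_1}$-class contains a locally minimizing set, and hence meets~$\C_{k_0}$. So every $\sim_{k_1}$-class contains exactly one $\sim_k$-class. Let $\sigma$ be the union of the $\sim_{k_1}$-classes that meet~$\tau$. By Lemma~\ref{lem:constant}, the sets of perimeter $<k$ in $\sigma$ are precisely those in~$\tau$, and $\sigma$ contains exactly one of $A$ and $A^c$ whenever $P(A)<k_1$.

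By Lemma~\ref{lem:close}, $\sigma$ satisfies (T3) for the order~$k_1$. To verify~(T1), let $A_0\sub B_0\in\sigma$ with $P(A_0)<k_1$. Lemma~\ref{lem:descent} gives sets $A\sub B$ in $\C_{k_0}$ with $A\sim_{k_1}A_0$ and $B\sim_{k_1}B_0$. Then $B\in\tau$, so $A\in\tau$, so $A_0\in\sigma$.

Let $k^*$ be the least area below $k_1$ of a partition with all its cells in~$\sigma$, as provided by Lemma~\ref{lem:film}. If there is no such partition, let $k^*:=k_1$. The sets in $\sigma$ of perimeter $<k^*$ form a tangle of order~$k^*$. We have $k^*\ge k$ by (T2) for~$\tau$, and $k^*\le k$ as $\tau$ is maximal. So Lemma~\ref{lem:film} yields a locally minimizing partition of area~$k$ with all its cells in~$\sigma$. At least three of them are non-empty, since $\sigma$ contains neither $M$ nor two complementary sets. This is~(ii).

By Theorem~\ref{thm:duality} there is a tangle of order $\tw(M)$, and it is maximal.
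\end{proof}

\section{Positive curvature}\label{sec:ricci}

Every tangle contains $\emptyset$ but not~$M$. By Lemma~\ref{lem:constant} its order is therefore at most $b(\emptyset,M)$, and so Theorem~\ref{thm:duality} gives
$$\tw(M)\le W(M).$$
We now show that a strict inequality needs a stable soap film as its witness. Let us call a partition {\em proper\/} if at least two of its cells are non-empty.

\begin{LEM}\label{lem:witness}
If $\tw(M)<W(M)$, then $M$ has a proper locally minimizing partition into at most three cells.
\end{LEM}

\begin{proof}
Suppose not. Then $\emptyset$ and $M$ are the only locally minimizing sets. Put $k:=W(M)$ and $\tau:=\{\,A\mid A\sim_k\emptyset\,\}$. We show that $\tau$ is a tangle of order~$k$, contrary to Theorem~\ref{thm:duality}.

By Lemma~\ref{lem:descent}, every set $A$ of perimeter $<k$ is equivalent to $\emptyset$ or to~$M$, and by the choice of $k$ not to both. So $\tau$ contains exactly one of $A$ and~$A^c$. The same lemma implies~(T1), since $M\not\sub\emptyset$. Lemma~\ref{lem:close} implies~(T3).

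Suppose that a partition $(A_1,\dots,A_m)$ violates~(T2). Let $j$ be minimal with $A_1\cup\dots\cup A_j\notin\tau$. Then
$$(A_1\cup\dots\cup A_{j-1},\ A_j,\ A_{j+1}\cup\dots\cup A_m)$$
violates (T2) too. By Lemma~\ref{lem:film}, there is a locally minimizing partition into three cells from~$\tau$. It is proper since $M\notin\tau$, a contradiction.
\end{proof}

The reduction to three cells is important, because it simplifies the singularities. We quote the local structure of soap films, due to Almgren, Taylor~\cite{Taylor}, Simon~\cite{Simon}, and Colombo, Edelen and Spolaor~\cite{CES}, with smoothness from~\cite{KNS}. The second variation formula is as in~\cite{HMRR}. For an account of both in Riemannian manifolds see~\cite{MiNe2}. The tetrahedral singularities of the general theory do not appear in our statement, since they involve four distinct cells.

\begin{THM}\label{thm:regular}
Let $(A_1,A_2,A_3)$ be a locally minimizing partition, and let $\Sigma$ be the closure of the union of its interfaces. There is a closed set $Z\sub\Sigma$ of Hausdorff dimension at most $n-4$, empty if $n\le3$, with the following properties.
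\begin{enumerate}[\rm(i)]\itemsep0pt
\item Outside~$Z$, the interface between $A_i$ and $A_j$ is a smooth minimal hypersurface~$\Sigma_{ij}$. These three hypersurfaces are smooth up to their common boundary~$\Gamma$, possibly empty, along which they meet at angles of~$120^\circ$.
\item Let $\nu_{ij}$ be the unit normal of $\Sigma_{ij}$ pointing from $A_i$ to~$A_j$. Let $X$ be a smooth vector field vanishing near~$Z$, and put $f_{ij}:=\langle X,\nu_{ij}\rangle$. Then the second variation of area along $X$ is
$$Q(X)=\sum_{i<j}\Big(\int_{\Sigma_{ij}}\!\big(|\nabla f_{ij}|^2-(\operatorname{Ric}(\nu_{ij},\nu_{ij})+|\mathrm{II}|^2)f_{ij}^2\big)-\int_\Gamma q_{ij}f_{ij}^2\Big).$$
Here $\mathrm{II}$ is the second fundamental form, and the $q_{ij}$ are functions on~$\Gamma$, independent of~$X$, with $q_{12}+q_{13}+q_{23}=0$.
\end{enumerate}
\end{THM}

The integrals over $\Gamma$ have no definite sign. We shall make them cancel by inflating each of the three cells in turn and adding the results, a device taken from Milman and Neeman~\cite{MiNe1,MiNe2}.

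\begin{THM}\label{thm:ricci}
If $M$ has positive Ricci curvature, then $\tw(M)=W(M)$.
\end{THM}

\begin{proof}
If not, then by Lemma~\ref{lem:witness} there is a proper locally minimizing partition into at most three cells. Adding an empty cell to a locally minimizing partition into two cells leaves it locally minimizing, by~\eqref{cut}. So we may call our partition $(A_1,A_2,A_3)$ and apply Theorem~\ref{thm:regular}. We have $Q(X)\ge0$ for all~$X$, and $\Hm(\Sigma)>0$ by~\eqref{isop}.

Let $\psi$ be a smooth function on $M$ that vanishes near~$Z$. For $l=1,2,3$ we claim that there is a smooth vector field~$X_l$, vanishing near~$Z$, whose normal components are
$$f_{ij}=(\delta_{il}-\delta_{jl})\,\psi.$$
By a partition of unity it suffices to find $X_l$ near a point of~$\Gamma$. There we can choose coordinates $(y,z,w)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which the three sheets lie in $\{y=0\}$, $\{z=0\}$ and $\{y+z=0\}$. The conditions on these sheets take the form
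$$dy(X_l)=g_1(z,w),\qquad dz(X_l)=g_2(y,w),\qquad(dy+dz)(X_l)=g_3(y,w),$$
respectively. We have $g_1+g_2=g_3$ on~$\Gamma$, because $\nu_{12}+\nu_{23}+\nu_{31}=0$ and $f_{12}+f_{23}+f_{31}=0$ there. So we may take $dz(X_l):=g_2(y,w)$ and
$$dy(X_l):=g_1(z,w)+g_3(y,w)-g_1(-y,w)-g_2(y,w).$$

For each pair $i<j$, the values of $f_{ij}^2$ for our three fields add up to~$2\psi^2$. Hence the integrals over $\Gamma$ cancel, and
\begin{equation}\label{trace}
0\le\sum_lQ(X_l)\le2\int_\Sigma\big(|\nabla\psi|^2-\operatorname{Ric}(\nu,\nu)\,\psi^2\big).
\end{equation}
If $Z=\emptyset$, then $\psi=1$ gives a contradiction.

Otherwise $n\ge4$, and we use the usual cut-off. Adding a small ball to one of the cells cannot decrease the area, so $\Hm(\Sigma\cap B(x,r))=O(r^{n-1})$. As $\mathcal H^{n-3}(Z)=0$, we can cover $Z$ by finitely many balls $B(x_i,r_i)$ with $\sum r_i^{n-3}$ as small as we like. Let $\psi$ be the minimum of functions $\psi_i\colon M\to[0,1]$ that vanish on $B(x_i,r_i)$, equal 1 outside $B(x_i,2r_i)$, and are $(1/r_i)$-Lipschitz, slightly smoothed. Then $\int_\Sigma|\nabla\psi|^2=O(\sum r_i^{n-3})$ is arbitrarily small, while $\int_\Sigma\psi^2$ is arbitrarily close to~$\Hm(\Sigma)$. This, too, contradicts~\eqref{trace}.
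\end{proof}

\begin{COR}
If $M$ has positive Ricci curvature, then every continuous map $f$ from $M$ to a finite graph satisfies $\sup_t\Hm(f^{-1}(t))\ge W(M)$. This bound is best possible for every such~$M$.
\end{COR}

\begin{proof}
By Myers's theorem $\pi_1(M)$ is finite, so $f$ lifts to the universal cover of the graph. The lift maps $M$ to a finite tree, and its fibres lie in fibres of~$f$. Both assertions now follow from Theorem~\ref{thm:ricci}.
\end{proof}

\section{From tangles to measures}\label{sec:measure}

A tangle is an abstract reason for a manifold to have a large waist. The concrete reasons found in practice are isoperimetric inequalities. Let us show that every tangle gives rise to one.

Call a finite Borel measure $\mu$ on $M$ {\em well-linked\/}, by analogy with the well-linked sets of graph theory, if it has no atoms and satisfies the Poincar\'e inequality
$$\min_{a\in\mathbb R}\int|u-a|\,d\mu\ \le\int_M|\nabla u|\,d\mathrm{vol}$$
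for all Lipschitz functions~$u$. Let $h(M)$ be the supremum of the total masses of the well-linked measures on~$M$.

\begin{THM}\label{thm:measure}
Every closed connected Riemannian manifold of dimension at least two satisfies $\frac23\tw(M)\le h(M)\le2\tw(M)$.
\end{THM}

\begin{proof}
For the first inequality we adapt the matroid which Robertson and Seymour~\cite{GMX} associate with a tangle. Put $\theta:=\frac23\tw(M)$. Let $\tau$ consist of the sets of perimeter $<\theta$ in a tangle of order~$\tw(M)$.

No three sets in $\tau$ cover~$M$. Indeed, \eqref{submod} implies that $P(A\sm B)\le P(A)$ or $P(B\sm A)\le P(B)$. So we could make the three sets disjoint without increasing their perimeters. By (T1) they would stay in~$\tau$, and they would form a partition of area $<3\theta/2$, contrary to~(T2).

For $X\in\C$ let $r(X)$ be the infimum of $\theta$ and the perimeters of the sets in $\tau$ that contain~$X$. This function is increasing, with $r(\emptyset)=0$ and $r(M)=\theta$. If $A,B\in\tau$, then each of $A\cap B$ and $A\cup B$ lies in $\tau$ unless it has perimeter at least~$\theta$. By~\eqref{submod}, $r$ is therefore submodular.

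On any finite subalgebra of~$\C$, order the atoms and give each the increment of $r$ which it causes when added to the earlier ones. By submodularity this defines an additive function $0\le\mu_0\le r$ with $\mu_0(M)=\theta$. By compactness there is such a function on all of~$\C$. Integrating continuous functions against it defines a Borel measure $\mu$ of mass~$\theta$ such that $\mu(U)\le r(U)$ for every open set $U\in\C$. Small balls lie in $\tau$ and have small perimeter, so $\mu$ has no atoms.

Given a Lipschitz function~$u$, let $a:=\inf\{\,t\mid\{u>t\}\in\tau\,\}$. For almost every $t>a$, the set $\{u>t\}$ lies in $\tau$ or has perimeter at least~$\theta$, by~(T1). In either case $\mu(\{u>t\})\le P(\{u>t\})$. Similarly, $\mu(\{u<t\})\le P(\{u<t\})$ for almost every $t<a$. Integrating over $t$ and using the coarea formula, we see that $\mu$ is well-linked.

\medbreak

For the second inequality let $\mu$ be well-linked, of mass~$h>0$, and let $k>\tw(M)$. Choose $\eps$ so that all balls of radius $2\eps$ have measure~$<h/2$. By Theorem~\ref{thm:duality} and Lemma~\ref{lem:abstract}, there is an $\eps$-decomposition of order~$<k$. Choose $\eta$ and the functions $\varphi_\ell$ as in the proof of Lemma~\ref{lem:map}. Adding small constants to them, we may assume that all the sets $\{\varphi_\ell=\varphi_{\ell'}\}$ are $\mu$-null. Give every leaf $\ell$ the weight~$\mu(C^0_\ell)$. Then the tree has an inner node $t$ such that every component of $T-t$ has weight at most~$h/2$.

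Let $I$ be the set of leaves in one of these components, and put
$$v:=\max_{\ell\in I}\varphi_\ell-\max_{\ell\notin I}\varphi_\ell.$$
By Lemma~\ref{lem:smooth}, all level sets of $v$ near the level 0 have measure at most $\sum_{\ell\in I,\,\ell'\notin I}(a_{\ell\ell'}+\eta)$. Apply the Poincar\'e inequality to $\min\{1,Nv^+\}$ and let $N\to\infty$. By the coarea formula, this sum is at least the weight of~$I$. Adding these inequalities over all the components of $T-t$ gives $h\le2k$.
\end{proof}

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{AMNT} O.~Amini, F.~Mazoit, N.~Nisse and S.~Thomass\'e. Submodular partition functions. {\em Discrete Math.}, 309, 2009.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. {\em Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BCG} A.~Braides, S.~Conti and A.~Garroni. Density of polyhedral partitions. {\em Calc.\ Var.\ Partial Differential Equations}, 56, 2017.

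\bibitem{CL} G.~R.~Chambers and Y.~Liokumovich. Existence of minimal hypersurfaces in complete manifolds of finite volume. {\em Invent.\ Math.}, 219, 2020.

\bibitem{CES} M.~Colombo, N.~Edelen and L.~Spolaor. The singular set of minimal surfaces near polyhedral cones. {\em J.~Differential Geom.}, 120, 2022.

\bibitem{DO} R.~Diestel and S.~Oum. Tangle-tree duality in abstract separation systems. {\em Adv.\ Math.}, 377, 2021. arXiv:1701.02509.

\bibitem{GromovFilling} M.~Gromov. Filling Riemannian manifolds. {\em J.~Differential Geom.}, 18, 1983.

\bibitem{GromovSing} M.~Gromov. Singularities, expanders and topology of maps. Part~1. {\em Geom.\ Funct.\ Anal.}, 19, 2009.

\bibitem{HMRR} M.~Hutchings, F.~Morgan, M.~Ritor\'e and A.~Ros. Proof of the double bubble conjecture. {\em Ann.\ of Math.}, 155, 2002.

\bibitem{KNS} D.~Kinderlehrer, L.~Nirenberg and J.~Spruck. Regularity in elliptic free boundary problems~I. {\em J.~Analyse Math.}, 34, 1978.

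\bibitem{Slicing} Y.~Liokumovich. Slicing a 2-sphere. {\em J.~Topol.\ Anal.}, 6, 2014.

\bibitem{LM} Y.~Liokumovich and D.~Maximo. Waist inequality for 3-manifolds with positive scalar curvature. In {\em Perspectives in Scalar Curvature}. World Scientific, 2023.

\bibitem{LdM} C.~Lunel and A.~de~Mesmay. A structural approach to tree decompositions of knots and spatial graphs. In {\em Proc.\ 39th Symposium on Computational Geometry}, 2023.

\bibitem{Maggi} F.~Maggi. {\em Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{MN16} F.~C.~Marques and A.~Neves. Morse index and multiplicity of min-max minimal hypersurfaces. {\em Camb.\ J.\ Math.}, 4, 2016.

\bibitem{MN21} F.~C.~Marques and A.~Neves. Morse index of multiplicity one min-max minimal hypersurfaces and topology. {\em Adv.\ Math.}, 378, 2021.

\bibitem{MiNe1} E.~Milman and J.~Neeman. The Gaussian double-bubble and multi-bubble conjectures. {\em Ann.\ of Math.}, 195, 2022.

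\bibitem{MiNe2} E.~Milman and J.~Neeman. The structure of isoperimetric bubbles on $\mathbb R^n$ and $\mathbb S^n$. {\em Acta Math.}, 234, 2025.

\bibitem{Pitts} J.~T.~Pitts. {\em Existence and Regularity of Minimal Surfaces on Riemannian Manifolds}. Princeton University Press, 1981.

\bibitem{GMX} N.~Robertson and P.~D.~Seymour. Graph minors.~X. Obstructions to tree-decomposition. {\em J.~Combin.\ Theory Ser.~B}, 52, 1991.

\bibitem{SS} R.~Schoen and L.~Simon. Regularity of stable minimal hypersurfaces. {\em Comm.\ Pure Appl.\ Math.}, 34, 1981.

\bibitem{ST} P.~D.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. {\em J.~Combin.\ Theory Ser.~B}, 58, 1993.

\bibitem{Simon} L.~Simon. Cylindrical tangent cones and the singular set of minimal submanifolds. {\em J.~Differential Geom.}, 38, 1993.

\bibitem{Taylor} J.~E.~Taylor. The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces. {\em Ann.\ of Math.}, 103, 1976.

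\bibitem{Zhou17} X.~Zhou. Min-max hypersurface in manifold of positive Ricci curvature. {\em J.~Differential Geom.}, 105, 2017.

\end{thebibliography}
\end{document}
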